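\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Products of Distances on the Sphere: the Exponent in a Problem of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,x_2,\dots$ be points on $\mathbb{S}^2$ and let
$$ M_n=\left(\frac{\sqrt e}{2}\right)^{n}\max_{x\in\mathbb{S}^2}\prod_{k=1}^n|x-x_k|$$
be the ratio of the maximum of the product of distances to its geometric mean. How slowly can $M_n$ grow? This is the spherical form of a problem of Erd\H{o}s. We show that the optimal exponent is $1/4$: every sequence satisfies $M_1M_2\cdots M_N\geq (N!)^{1/4}$, and for every $\varepsilon>0$ some sequence satisfies $M_n=O(n^{1/4+\varepsilon})$. The exponent is the same on every closed oriented surface.
\end{abstract}

\maketitle

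\section{Introduction}
\subsection{Introduction.} Let $(x_n)_{n=1}^\infty$ be a sequence of points, not necessarily distinct, on the unit sphere $\mathbb{S}^2\subset\mathbb{R}^3$. The geometric mean of $|x-y|$ over $x\in\mathbb{S}^2$ is $2/\sqrt e$, so the numbers
$$ M_n=\left(\frac{\sqrt e}{2}\right)^{n}\max_{x\in\mathbb{S}^2}\prod_{k=1}^n|x-x_k|$$
are at least 1. They measure how far the first $n$ points are from being evenly spread.

Erd\H{o}s \cite{erdos} asked whether the corresponding quantity on the unit circle can stay bounded. Wagner \cite{wagner80} showed that it cannot. Beck \cite{beck} proved that it exceeds $n^c$ infinitely often, for some small $c>0$, and Linden \cite{linden} gave a sequence for which it is $O(n^{1-c})$. The study of the sphere was begun by Wagner \cite{wagner89}, who showed that $M_n$ can be kept bounded if the points are chosen anew for each $n$. This leaves the question of Erd\H{o}s: how slowly can $M_n$ grow along one infinite sequence? We are not aware of an earlier polynomial lower bound on $\mathbb{S}^2$. We prove one and show that its exponent is best possible.

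\subsection{Motivation.} Let $\sigma$ be normalized area and put
$$ K(x,y)=\log|x-y|-\log 2+\tfrac12,\qquad u_n(x)=\sum_{k=1}^nK(x,x_k).$$
Then $u_n$ has mean zero and $\log M_n=\max u_n$. Up to sign, $u_n$ is the two-dimensional electrostatic potential of $n$ unit charges in a neutralizing background. The problem asks how deep a potential well must appear when charges arrive one at a time and cannot be moved. It is also a problem about polynomials. If $z_k$ is the stereographic image of $x_k$ and $p_n(z)=\prod_{k\le n}(z-z_k)$, then
$$ M_n=\frac{e^{n/2}}{\prod_{k\leq n}(1+|z_k|^2)^{1/2}}\;\sup_{z\in\mathbb{C}}\frac{|p_n(z)|}{(1+|z|^2)^{n/2}}.$$
The circle has roots of unity and the measure-preserving maps $z\mapsto z^k$, which provide exact building blocks. The sphere has no counterpart of either.

\section{Statement of Results}
\subsection{A Lower Bound.} The first result holds for every $N$ and has no error term.

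\begin{theorem}\label{lower}
For any $x_1,\dots,x_N\in\mathbb{S}^2$,
$$ M_1M_2\cdots M_N\geq (N!)^{1/4}.$$
\end{theorem}

In particular, every infinite sequence satisfies
$$ \limsup_{n\to\infty}\frac{M_n}{n^{1/4}}\geq1\qquad\mbox{and}\qquad\sum_{n=1}^NM_n\geq e^{-1/4}N^{5/4}.$$
In the proof each charge is allowed to spread like an incompressible fluid, so that after $N$ steps the sphere is exactly full. We then compute the energy of the final, uniform state one charge at a time.

\subsection{Leja Sequences.} A Leja sequence starts from any $x_1$ and takes for $x_{n+1}$ a point where $u_n$ is maximal. Such sequences show that Theorem \ref{lower} gives the smallest geometric mean of $M_1,\dots,M_N$ up to a factor $\sqrt e$.

\begin{theorem}\label{leja}
Every Leja sequence on $\mathbb{S}^2$ satisfies
$$ (N!)^{1/4}\leq M_1M_2\cdots M_N\leq e^{N/2}(N!)^{1/4}.$$
\end{theorem}

The upper bound is an explicit form of the known estimate for the product of mutual distances \cite{wagner89}. It controls only an average and leaves room for much larger individual values of $M_n$.

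\subsection{The Optimal Exponent.} Large individual values can be avoided.

\begin{theorem}\label{upper}
For every $\varepsilon>0$ there is an infinite sequence on $\mathbb{S}^2$ such that
$$ M_n\leq C_\varepsilon\, n^{1/4+\varepsilon}\qquad\mbox{for all}~n\geq1.$$
\end{theorem}

Together with Theorem \ref{lower} this gives
$$ \inf_{(x_n)}\ \limsup_{n\to\infty}\frac{\log M_n}{\log n}=\frac14.$$
We cut the sphere into small quadrilaterals and run in each of them a digit sequence that is good at most times. The areas are slightly random, so the bad times of different quadrilaterals rarely coincide. At every time, the local maximum of the potential is then small on average over the sphere. Finally we reorder the points, serving some regions a little early and others a little late. This turns the average over the sphere into a uniform bound.

\subsection{Other Surfaces.} Let $X$ be a closed, connected, oriented surface with a smooth Riemannian metric and normalized area $\sigma$. Let $K$ be its Green function, normalized to have mean zero and $K(x,y)=\log\operatorname{dist}(x,y)+O(1)$. Define $u_n$ as above and $M_n=\exp(\max u_n)$.

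\begin{theorem}\label{surf}
There is $c_X>0$ such that every sequence on $X$ satisfies $M_1\cdots M_N\geq c_X^N(N!)^{1/4}$. For every $\varepsilon>0$ some sequence on $X$ satisfies $M_n=O(n^{1/4+\varepsilon})$.
\end{theorem}

\subsection{Open Questions.} We determine the exponent, but not the exact order of $M_n$.
\begin{quote}
\textbf{Question.} Is there a sequence on $\mathbb{S}^2$ with $M_n=O(n^{1/4})$?
\end{quote}
On $\mathbb{S}^d$ one would expect the exponent $1/(2d)$. Our proofs use the maximum principle for the logarithmic kernel and do not cover $d\geq3$.

\subsection{Related results.} For a fixed number of points on the sphere, see also Dubickas \cite{dub}. Lower bounds for the $L^1$ norm of $u_n$ are due to Wagner \cite{wagner90}. Greedy sequences on spheres are studied in \cite{bmms,ls}.

Writing an energy as the sum of the potentials met by successive points goes back to Leja \cite{leja}. Steinerberger \cite{stein} applies this on the circle, also to points inserted in symmetric pairs, and Lemma \ref{order} uses the same device on a torus. As far as we recall, a smoothed form of this summation also underlies a recent lower bound of Korsky on the circle (see \cite{bloom}). The spreading of charges in Theorem \ref{lower} is partial balayage \cite{gr,lp}. Our digit sequences are variants of the van der Corput sequence, and removing first moments by reflection is an idea of Davenport \cite{dav}.

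\section{Proofs}
We identify a function $f$ with the measure $f\sigma$ and write $K\mu(x)=\int K(x,y)\,d\mu(y)$. Let $\Delta$ be \emph{twice} the Laplace--Beltrami operator of $\mathbb{S}^2$. Then
$$\Delta K(\cdot,y)=\delta_y-\sigma,\qquad K\Delta f=f-\int f\,d\sigma,\qquad K\sigma=0,\qquad K\leq\tfrac12 .$$

\subsection{Proof of Theorem \ref{lower}} We use the regularity theorem for the obstacle problem. The following is the case of a line bundle of degree $a$ over a compact Riemann surface in \cite[Theorem 1.1]{berman}.

\begin{thm}[see \cite{berman}]
Let $u$ be smooth and let $a$ be a positive integer. Among the continuous functions $w\geq u$ with $\Delta w\leq a\sigma$ there is a smallest one. It belongs to $C^{1,1}$ and satisfies $\Delta w=a$ on $\{w>u\}$ and $\Delta w=\Delta u$ almost everywhere on $\{w=u\}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{lower}]
For $1\leq n<N$ let $w_n$ be the smallest continuous function with
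\begin{equation}\label{adm}
w\geq u_n,\qquad \Delta w\leq(N-n)\sigma .
\end{equation}
The poles of $u_n$ do no harm. Indeed, with $a=N-n$, any continuous $w$ satisfying \eqref{adm} has
$$ w=\int w\,d\sigma-K(a\sigma-\Delta w)\geq-a/2 .$$
We may therefore replace $u_n$ by a smooth function that equals $u_n$ where $u_n\geq-a$ and lies between $u_n$ and $-a$ elsewhere. Since $\Delta u_n=-n$ away from the poles, the quoted theorem gives
$$ \mu_n:=\Delta w_n+n\sigma=N\,\mathbf 1_{\{w_n>u_n\}}\,\sigma .$$
Put also $w_0=u_0=0$, $\mu_0=0$ and $w_N=\log M_N$, $\mu_N=N\sigma$. The constant $\log M_n$ satisfies \eqref{adm}, so $w_n\leq\log M_n$ for $1\le n\le N$.

We claim that
$$ e_n:=w_n-w_{n-1}-K(\cdot,x_n)\geq0\qquad(1\leq n\leq N).$$
This is clear for $n=1$. For $n\geq2$, the function $v=w_n-K(\cdot,x_n)$ satisfies $v\geq u_{n-1}$ and $\Delta v\leq(N-n+1)\sigma$. The minimum of two supersolutions is a supersolution, so the continuous function $\min(v,\log M_{n-1})$ has the same two properties. Hence $v\geq w_{n-1}$, as claimed.

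Thus $w_n-u_n$ increases with $n$, and $\kappa_n=\mu_n-\mu_{n-1}$ is a probability measure with bounded density. Moreover $\Delta e_n=\kappa_n-\delta_{x_n}$. Let $d_n=\int e_n\,d\sigma>0$. The function $F(y)=|y-x_n|^2$ has $\Delta F=8\langle y,x_n\rangle\leq8$, so
$$\iint|y-y'|^2\,d\kappa_n\,d\kappa_n\leq2\int F\,d\kappa_n=2\int e_n\,\Delta F\,d\sigma\leq16d_n .$$
By Jensen's inequality,
\begin{equation}\label{self}
\iint K\,d\kappa_n\,d\kappa_n\leq\tfrac12\log(4e\,d_n).
\end{equation}
We also have
\begin{equation}\label{cross}
K\mu_n=w_n-\int w_n\,d\sigma\leq\log M_n-(d_1+\dots+d_n),
\end{equation}
and for $n=N$ the right-hand side is zero. The measure $\mu_N=\kappa_1+\dots+\kappa_N$ has energy zero, that is,
$$ 0=\sum_{n=1}^N\iint K\,d\kappa_n\,d\kappa_n+2\sum_{n=1}^{N-1}\int K\mu_n\,d\kappa_{n+1}.$$
Inserting \eqref{self} and \eqref{cross} gives
$$ \sum_{n=1}^N\log M_n\geq\sum_{n=1}^N\Big[(N+1-n)d_n-\tfrac14\log(4e\,d_n)\Big].$$
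Since $s\geq1+\log s$ for $s=4(N+1-n)d_n$, the $n$th bracket is at least $\frac14\log(N+1-n)$.
\end{proof}

\subsection{Proof of Theorem \ref{leja}}
\begin{proof}
Use the Hopf map to represent $x_i$ by a unit vector $(\alpha_i,\beta_i)\in\mathbb{C}^2$, so that $|x_i-x_j|=2|\alpha_i\beta_j-\alpha_j\beta_i|$. The matrix with entries $\binom Nk^{1/2}\alpha_i^k\beta_i^{N-k}$, where $1\leq i\leq N+1$ and $0\leq k\leq N$, has rows of length 1. Vandermonde's formula and Hadamard's inequality give
$$\prod_{i<j\leq N+1}\frac{|x_i-x_j|}{2}\leq\prod_{k=0}^N\binom Nk^{-1/2}=\prod_{n=1}^N\left(\frac{n!}{n^n}\right)^{1/2}.$$
For a Leja sequence the left-hand side equals $\prod_{n\leq N}e^{-n/2}M_n$. The upper bound follows from $e^nn!/n^n\leq e\sqrt n$. The lower bound is Theorem \ref{lower}.
\end{proof}

\subsection{A Rearrangement Lemma.}

\begin{lemma}\label{rearr}
Let $\alpha>0$ and let $(x_k)$ be a sequence with the following properties. In {\rm(R1)} and {\rm(R2)}, $A$ is any fixed constant and the estimates are uniform over integer intervals $I\subset[n-A\log n,n+A\log n]$.
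\begin{enumerate}
\item[(R1)] $\sum_{k\in I}f(x_k)=|I|\int f\,d\sigma+o(\log n)$ for each continuous $f$.
\item[(R2)] $\#\{k\in I:|x_k-x|\leq r\}=O(1+r^2\log n)$, uniformly in $x$ and $r$.
\item[(R3)] For all large $n$ there is a function $\Phi_n$ with Lipschitz constant $O(\log n)$ such that $\int\Phi_n\,d\sigma\leq\alpha\log n$ and $u_k\leq\Phi_n$ whenever $|k-n|\leq(\log n)^3$.
\end{enumerate}
Then for each $\varepsilon>0$ some rearrangement of $(x_k)$ has $M_n=O(n^{\alpha+3\varepsilon})$.
\end{lemma}

\begin{proof}
Replace $\Phi_n$ by $e^{\tau\Delta}\Phi_n+\varepsilon\log n$, with $\tau>0$ fixed and so small that this only increases $\Phi_n$. Then $s_n=-\Delta\Phi_n$ has $C^1$ norm $O(\log n)$, and $\Phi_n+Ks_n=\int\Phi_n\,d\sigma$. Keep these functions only at the nodes $n_{p+1}=n_p+\lfloor(\log n_p)^2\rfloor$, with $n_0$ large, and interpolate linearly. This defines $\Phi_t$ and $s_t$ for real $t\geq n_0$. The supremum and the Lipschitz constant of $s_t$ are at most $A\log t$ for a fixed $A$, and $|\partial_ts_t|\leq1/2$. Moreover
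\begin{equation}\label{flat}
\Phi_t+Ks_t\leq(\alpha+\varepsilon)\log t+O(1),\qquad u_k\leq\Phi_t\quad\mbox{for}~|k-t|\leq(\log t)^2 .
\end{equation}
The finite sets $Y_t=\{k:k\leq t+s_t(x_k)\}$ increase with $t$ and exhaust $\mathbb{N}$. List the indices in the order in which they enter, breaking ties arbitrarily. Each long initial segment $Y$ of the list satisfies
$$\{k:k<t+s_t(x_k)\}\subset Y\subset Y_t$$
for some $t$, and $|Y|=t+O(\log t)$. We bound its potential at a point $x$.

Put $S=A\log t+2$, $I=\mathbb{Z}\cap(t-S,t+S]$ and $\delta=1/(4S)$. Let $k_*$ be an integer nearest to $t+s_t(x)$. Set $k_0=k_*$ if $k_*\in Y$, and $k_0=k_*-1$ otherwise. If $|x_k-x|\leq\delta$, then $|s_t(x_k)-s_t(x)|\leq1/4$, and so $k\in Y$ if and only if $k\leq k_0$. Therefore
\begin{equation}\label{swap}
\sum_{k\in Y}K(x,x_k)=u_{k_0}(x)+\sum_{k\in I}\big(\mathbf 1_{k\in Y}-\mathbf 1_{k\leq k_0}\big)K(x,x_k),
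\end{equation}
and only points with $|x_k-x|>\delta$ occur in the last sum. Fix a small $\rho>0$ and replace $K$ in that sum by the Lipschitz kernel $K_\rho(x,y)=K(x,y)+\log^+(\rho/|x-y|)$. By (R2), the error is at most
$$\int_\delta^\rho O(1+r^2\log t)\,\frac{dr}r=O(\log\log t+\rho^2\log t).$$

By (R1), the measures $S^{-1}\sum_{k\in I}\delta_{(x_k,(k-t)/S)}$ converge weakly to $d\sigma(y)\,dv$ on $\mathbb{S}^2\times[-1,1]$. The convergence is uniform on bounded families of test functions with a common Lipschitz constant. For any $\gamma>0$, the indicators of $\{v<s_t(y)/S\}$ and $\{v\leq s_t(y)/S\}$ lie between two $O(1/\gamma)$-Lipschitz functions whose integrals differ by $O(\gamma)$. The same holds for $\{v\leq(k_0-t)/S\}$. Hence, uniformly in $x$, the modified sum equals
$$\int K_\rho(x,y)\big(s_t(y)-(k_0-t)\big)\,d\sigma(y)+o(\log t)=Ks_t(x)+O(\rho^2\log t)+o(\log t).$$
Here we used $\int|K_\rho-K|\,d\sigma=O(\rho^2)$ and $K\sigma=0$. The constants in the $O$-terms do not depend on $\rho$. For small $\rho$ and large $t$, \eqref{flat} now shows that \eqref{swap} is at most $(\alpha+3\varepsilon)\log t$.
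\end{proof}

\subsection{Three Lemmata.} We now prepare a sequence to which Lemma \ref{rearr} applies. Fix an odd integer $B\geq3$ and put $b=B^2$. Constants $C$ are absolute, and constants $C_b$ depend only on $b$.

\medskip
\noindent\textit{Digit sequences.} Let $|\cdot|_g$ be a Euclidean norm on $\mathbb{R}^2$, comparable to the usual one up to an absolute constant. Let $\Delta_g$ be its Laplacian, so that $\Delta_g\log|v|_g=c_g\delta_0$ with $c_g>0$. Let $G$ be the function of mean zero on $\mathbb{T}^2=\mathbb{R}^2/\mathbb{Z}^2$ with $\Delta_gG=c_g(\delta_0-1)$. It is even and bounded above, and $G(v)=\log|v|_g+O(1)$ near 0. Its Fourier coefficients are homogeneous of degree $-2$, which gives
\begin{equation}\label{dist}
\sum_{y:\,By=w}G(v-y)=G(Bv-w).
\end{equation}

\begin{lemma}\label{order}
For each $w\in\mathbb{T}^2$, the $b$ solutions of $By=w$ can be listed as $y_0,\dots,y_{b-1}$, with $y_0$ prescribed, so that
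$$\frac1b\sum_{r=0}^{b-1}\max_v\sum_{i<r}\big[G(v-y_i)+G(v+y_i)\big]\leq\frac14\log b+C.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth $g$-radial probability density of fixed profile supported in $|v|_g\leq1$. Put $\varphi_B=b\,\varphi(B\,\cdot)$ and $\tilde G=G*\varphi_B$. Then $\tilde G(0)\geq-\log B-C$. Since $\Delta_gG\geq-c_g$, the mean value inequality gives $G\leq\tilde G+C/b$. It therefore suffices to treat the even functions
$$U_r(v)=\sum_{i<r}\big[\tilde G(v-y_i)+\tilde G(v+y_i)\big].$$
Choose $y_r$ to maximize $U_r$ among the unused solutions. As $U_0=0$, the first choice is free. By \eqref{dist}, $\sum_{By=w}\tilde G(v-y)=(G*\varphi)(Bv-w)$, so $|U_b|\leq C$.

We claim that $\max U_r\leq U_r(y_r)+C$. The function $R=U_b-U_r$ satisfies
$$\Delta_gR=c_g\sum_{i\geq r}\big[\varphi_B(\cdot-y_i)+\varphi_B(\cdot+y_i)-2\big],$$
with $\varphi_B$ periodized. At a point $v$ where $R$ is minimal this is nonnegative. Hence some $\pm y_i$ with $i\geq r$ lies within $g$-distance $1/B$ of $v$. The points $\pm y_i$ lie on two grids of mesh $1/B$, so $|\Delta_gR|\leq Cb$. Harnack's inequality for the Poisson equation, applied to $R-R(v)\geq0$ on the disk of radius $2/B$ about $v$, gives $R(y_i)\leq\min R+C$. Since $|U_b|\leq C$, the claim follows.

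Summing $\tilde G(p-p')$ over all ordered pairs of the $2b$ points $\pm y_i$, we get
$$\sum_{r=0}^{b-1}\big[4U_r(y_r)+2\tilde G(0)+2\tilde G(2y_r)\big]=2\sum_{r=0}^{b-1}U_b(y_r)\leq Cb.$$
As $B$ is odd, the points $2y_r$ are the solutions of $By=2w$, so $|\sum_r\tilde G(2y_r)|\leq C$. Hence $\sum_rU_r(y_r)\leq\frac b2\log B+Cb$, and the lemma follows from the claim.
\end{proof}

Fix such lists $y_r(w)$, with $y_0(0)=0$, and define
$$z_0=0,\qquad z_{bk+r}=y_r(z_k)\qquad(k\geq0,~0\leq r<b).$$
By induction on $j$, the \emph{block} $\{z_n:kb^j\leq n<(k+1)b^j\}$ is the set of solutions of $B^jz=z_k$. This is a grid of mesh $B^{-j}$.

Represent points of $\mathbb{T}^2$ in $[0,1)^2$. Let $Q=[0,1]^2$ and
$$y^*=(1,1)-y,\qquad\beta_y=\delta_y+\delta_{y^*}-2\cdot\mathbf 1_Q\,dv .$$
A \emph{pattern} $\pi$ is a sum of fewer than $b$ measures $\beta_y$. It annihilates affine functions. Its \emph{height} is $H(\pi)=\max G*\pi$, and $0\leq H(\pi)\leq Cb$. Let $\pi^{(j)}$ be the sum of the images of $\pi$ under the maps
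\begin{equation}\label{cells}
y\mapsto B^{-j}(m+y),\qquad m\in\{0,\dots,B^j-1\}^2.
\end{equation}
The sum of $\beta_z$ over the solutions of $B^jz=y$ is $\beta_y^{(j)}$. If $n=\sum r_jb^j$ in base $b$, splitting $\{0,\dots,n-1\}$ into blocks gives
\begin{equation}\label{digits}
\sum_{k<n}\beta_{z_k}=\sum_{j\geq0}\pi_j(n)^{(j)},\qquad\pi_j(n)=\sum_{r<r_j}\beta_{y_r(w_j)},\quad w_j=z_{\lfloor n/b^{j+1}\rfloor}.
\end{equation}
Note that $\pi_j(n)$ depends only on $\lfloor n/b^j\rfloor$.

\medskip
\noindent\textit{Quadrilaterals.} Central projection of a cube tiles $\mathbb{S}^2$ by six sets $\Psi(Q)$, where each $\Psi$ is a smooth embedding of a neighborhood of $Q$. We may assume that $\Psi$ has constant Jacobian on $Q$. Indeed, if the Jacobian is $\varrho$, compose $\Psi$ with the inverse of
$$ (v_1,v_2)\mapsto\left(\frac{\int_{[0,v_1]\times[0,1]}\varrho}{\int_Q\varrho},\ \frac{\int_0^{v_2}\varrho(v_1,s)\,ds}{\int_0^1\varrho(v_1,s)\,ds}\right).$$
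Let $h$ be small, with $1/h$ an even integer. Divide each of the six copies of $Q$ into rectangles of size $2h\times h$. Cut each rectangle into two of widths $h(1+\xi)$ and $h(1-\xi)$, where the numbers $\xi$ are independent and uniform in $[-h,h]$.

We obtain a tiling of $\mathbb{S}^2$ by sets $D_i=\psi_i(Q)$, with $\psi_i$ an affine map followed by some $\Psi$. Their areas are $a_i=\sigma(D_i)=h^2(1\pm\xi)/6$. To $D_i$ we attach the norm $|v|_g=|D\Psi(p)v|$, where $p$ is the center of the uncut rectangle, together with its digit sequence and its heights. These do not depend on $\xi$. On $Q'=[-1,2]^2$, each $\psi=\psi_i$ satisfies
\begin{equation}\label{psi}
|D^k\psi|\leq Ch^k\quad(k=1,2,3),\qquad|\psi(y)-\psi(y')|=h|y-y'|_g\,(1+O(h)).
\end{equation}
Put $f_x(y)=K(x,\psi(y))$. For a pattern $\pi$ with second moments $q=\int y\otimes y\,d\pi$, define
$$V_{\pi,j}(x)=\int f_x\,d\pi^{(j)},\qquad W_\pi(x)=\frac12\int_{\partial Q}\nu\cdot q\nabla f_x\,ds,\qquad W^*(x)=\int_{\partial Q}\frac{h\,ds}{|x-\psi(y)|},$$
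where $\nu$ is the outer normal. Since $K\sigma=0$ and $|q|\leq C_b$,
\begin{equation}\label{W}
\int W_\pi\,d\sigma=0,\qquad|W_\pi|\leq C_bW^*,\qquad\int W^*d\sigma\leq Ch.
\end{equation}

\begin{lemma}\label{level}
Let $D=\psi(Q)$ be one of the quadrilaterals and let $c$ run over its four corners.
\begin{enumerate}
\item[(a)] For all $x$, $j$ and $\pi$, we have $V_{\pi,j}(x)\leq C_b\big(1+\sum_c\log(2/|x-c|)\big)$.
\item[(b)] Fix $\delta>0$. As $j\to\infty$, uniformly in $\pi$ and in $x$ with $\operatorname{dist}(x,\partial D)\geq\delta$,
$$V_{\pi,j}(x)\leq W_\pi(x)+\mathbf 1_D(x)\big(H(\pi)+C_bh^{1/3}\big)+o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=B^{-j}$. Let $\eta$ be a fixed smooth probability density supported in $[-1,1]^2$, and let $\theta=\mathbf 1_Q*\eta$. The signed measure
$$\lambda=\pi-\frac12\sum_{k,l}q_{kl}\,\partial_k\partial_l\theta\;dv$$
is supported in $Q'$ and annihilates polynomials of degree at most 2. Its total variation and the density of its negative part are at most $C_b$. Let $\lambda_m$ be its image under \eqref{cells}. We have $\sum_m\theta(v/\ell-m)=\int\eta(z)\mathbf 1_{Q+\ell z}(v)\,dz$, so one integration by parts gives
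\begin{equation}\label{split}
V_{\pi,j}(x)=\sum_m\int f_x\,d\lambda_m+\frac12\int\eta(z)\int_{\partial Q+\ell z}\nu\cdot q\nabla f_x\,ds\,dz.
\end{equation}
Let $y_0\in Q'$ minimize $|x-\psi(y)|$, with minimum $d$. By \eqref{psi} and the triangle inequality,
\begin{equation}\label{comp}
|x-\psi(y)|\asymp d+h|y-y_0|\qquad(y\in Q').
\end{equation}
It follows that $|D^3f_x(y)|\leq C|y-y_0|^{-3}$. By Taylor's formula,
\begin{equation}\label{far}
\left|\int f_x\,d\lambda_m\right|\leq C_b|m-y_0/\ell|^{-3}\qquad\mbox{if}~|m-y_0/\ell|\geq10.
\end{equation}

(a) For each of the $O(1)$ remaining $m$, \eqref{comp} gives
$$\log(|y-y_0|/\ell)-C\leq f_x(y)-\log(d+h\ell)\leq C$$
on the support of $\lambda_m$. As $\lambda$ has mass zero and its negative part has bounded density, $\int f_x\,d\lambda_m\leq C_b$. So the sum in \eqref{split} is at most $C_b$.

Next let $L\subset Q'$ be a segment with endpoints $y_\pm$ and $x\notin\psi(L)$, and let $v$ be a unit vector. We claim that
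\begin{equation}\label{edge}
\left|\int_Lv\cdot\nabla f_x\,ds\right|\leq C\Big(1+\sum_\pm\log\frac2{|x-\psi(y_\pm)|}\Big).
\end{equation}
Let $y_1$ minimize $|x-\psi(y)|$ on $L$ and write $y=y_1+s\tau$ with $|\tau|=1$. Put
$$p=\psi(y_1)-x,\quad T=D\psi(y_1)\tau,\quad U=D\psi(y_1)v,\quad E(s)=|p|^2+s^2|T|^2.$$
Then $|x-\psi(y)|^2\asymp E(s)$. If $y_1$ is an endpoint, \eqref{edge} follows from $|\nabla f_x|\leq ChE^{-1/2}$. Otherwise $p\perp T$. Using \eqref{psi} and $h|s|\leq C\sqrt E$, we find $|x-\psi(y)|^2=E(s)(1+O(h|s|))$ and
$$v\cdot\nabla f_x=\frac{\langle p,U\rangle}{E(s)}+\frac{s\langle T,U\rangle}{E(s)}+O(h).$$
The first term has integral $O(|U|/|T|)=O(1)$. The second is a bounded multiple of $(\log E)'$. This proves \eqref{edge}.

Apply \eqref{edge} to the four sides of $Q+\ell z$, which is possible for almost every $z$. If $y$ is a corner of $Q$, then \eqref{comp} gives
$$\frac{|x-\psi(y)|}{|x-\psi(y+\ell z)|}\leq1+\frac{C\ell}{|y+\ell z-y_0|}.$$
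The logarithm of the right-hand side has bounded integral against $\eta(z)\,dz$. This proves (a).

(b) The last term of \eqref{split} tends to $W_\pi(x)$ uniformly. If $x\notin D$, then for large $j$ the third derivatives of $f_x$ are bounded near $Q$, and the sum in \eqref{split} is $O(\ell^{-2}\ell^3)=o(1)$.

Now let $x=\psi(y_0)\in D$. Put $\Lambda=\lambda*\log|\cdot|_g$, so that $|\Lambda(v)|\leq C_b|v|^{-3}$ for $|v|\geq10$. By \eqref{psi}, $f_x(y)=\log|y-y_0|_g+\mathrm{const}+O(h)$. Hence
$$\left|\int f_x\,d\lambda_m-\Lambda(y_0/\ell-m)\right|\leq C_bh.$$
Use this when $|m-y_0/\ell|\leq h^{-1/3}$, noting that for large $j$ all such $m\in\mathbb{Z}^2$ occur in \eqref{cells}. Use \eqref{far} and the decay of $\Lambda$ for the other $m$. We obtain
$$\sum_m\int f_x\,d\lambda_m\leq\sum_{m\in\mathbb{Z}^2}\Lambda(y_0/\ell-m)+C_bh^{1/3}.$$
It remains to see that the periodization of $\Lambda$ is $G*\pi$. At $k\in\mathbb{Z}^2\setminus\{0\}$ we have $\widehat\theta(k)=0$, so $\widehat\Lambda(k)=\widehat G(k)\widehat\pi(k)$. Near the origin $\widehat\lambda(\zeta)=O(|\zeta|^3)$, so $\widehat\Lambda(\zeta)=O(|\zeta|)$, and $\widehat\Lambda(0)=0$ because $\Lambda$ is integrable. The two functions thus agree almost everywhere. Both are continuous with values in $[-\infty,\infty)$, so they agree everywhere.
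\end{proof}

\noindent\textit{Clocks.} For an integer $t\geq1$, put $J=J(t)=\lfloor\log_bt\rfloor+1$ and $n_i(t)=\lfloor a_it\rfloor$. Let $\pi_{ij}(t)=\pi_j(n_i(t))$ be the patterns \eqref{digits} of the digit sequence attached to $D_i$, and set
$$H_i(t)=\sum_{j<J}H(\pi_{ij}(t)).$$
For large $t$, let $J_i(t)$ be the least $j$ such that $\lfloor n_i(t')/b^j\rfloor$ is constant on $|t'-t|\leq(\log t)^4$. In this range $n_i(t')<b^J$, so $J_i(t)\leq J$.

\begin{lemma}\label{clocks}
If $h$ is small in terms of $b$, then almost surely, for all large $t$,
$$\sum_ia_iH_i(t)\leq J\Big(\frac14\log b+C\Big)\qquad\mbox{and}\qquad\sum_iJ_i(t)\leq2\log t.$$
\end{lemma}

\begin{proof}
Here the $O$-constants may depend on $b$ and $h$. The integer $n_i(t)$ takes any given value with probability $O(1/t)$. Its law is therefore at most $O(1)$ times the uniform law on $\{0,\dots,b^J-1\}$.

For uniform $n$, reveal the digits from the top. Given the digits above position $j$, the point $w_j$ is determined and $r_j$ is uniform. By Lemma \ref{order}, the conditional mean of $H(\pi_j(n))\in[0,Cb]$ is at most $\mu=\frac14\log b+C$. Hoeffding's lemma, applied $J$ times, gives
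$$\mathbb{E}\exp\Big(s\sum_{j<J}\big(H(\pi_j(n))-\mu\big)\Big)\leq\exp(C_bs^2J)\qquad(s\geq0).$$
Let $\bar a_i=\mathbb{E}a_i$. Then $\sum\bar a_i=1$ and $\sum\bar a_i^2\leq Ch^2$. Use independence between different uncut rectangles, and the Cauchy--Schwarz inequality for the two halves of each. For small $h$ this yields
$$\mathbb{E}\exp\Big(4\log b\sum_i\bar a_i(H_i(t)-J\mu)\Big)=O\big(e^{C_bh^2J}\big)=O(b^J).$$
So $\sum\bar a_iH_i(t)>J(\mu+1)$ has probability $O(t^{-3})$. Also $a_i\leq(1+h)\bar a_i$, and we may assume $h(\mu+1)\leq1$.

If $J_i(t)>j$, then $n_i(t)$ is within $(\log t)^4+1$ of a multiple of $b^j$. For $j\leq J$ this has probability $O(b^{-j}(\log t)^4)$. As $b>e^2$, we get $\mathbb{E}e^{2J_i(t)}=O((\log t)^4)$. As before, $\mathbb{E}\exp\sum_iJ_i(t)\leq(\log t)^{O(1)}$. So $\sum_iJ_i(t)>2\log t$ has probability at most $t^{-2}(\log t)^{O(1)}$. The Borel--Cantelli lemma completes the proof.
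\end{proof}

\subsection{Proof of Theorem \ref{upper}}
\begin{proof}
Fix $b$, then a small $h$, then cuts for which the conclusion of Lemma \ref{clocks} holds. From now on the $O$-constants may depend on these choices.

We build a sequence at the times $t=1,2,\dots$. Whenever $n_i(t)$ increases from $k$ to $k+1$, append $\psi_i(z_k)$ and $\psi_i(z_k^*)$, using the digit sequence of $D_i$. At the times $1,b,b^2,\dots$, also append $P$ copies of each corner of each $D_i$. Here $P$ is an integer exceeding the constant in Lemma \ref{level}(a). Each time contributes $O(1)$ points, and after time $t$ there are $2t+O(\log t)$ points. We verify the hypotheses of Lemma \ref{rearr}.

An interval $I$ as in that lemma consists of a run of $a_i|I|/2+O(1)$ consecutive pairs from each $D_i$, and $O(1)$ further points. For fixed $j$, all but at most $2b^j$ terms of a run form complete blocks, which are grids of mesh $B^{-j}$. Letting $n$ and then $j$ tend to infinity gives (R1). Each run is also contained in two blocks with $b^j\asymp\log n$. Such a block has $O(1+r^2\log n)$ points in a disk of radius $O(r)$, which gives (R2).

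For (R3), let $v_t$ be the potential of the points present after time $t$, and put $Z=P\sum_i\sum_cK(\cdot,c)$, where $c$ runs over the corners of $D_i$. The Lebesgue parts of the measures in \eqref{digits} account for
$$\sum_i\frac{2n_i(t)}{a_i}\int_{D_i}K(x,y)\,d\sigma(y)=2t\,K\sigma(x)+O(1)=O(1).$$
Hence, marking the quadrilateral by a superscript,
\begin{equation}\label{vt}
v_t=JZ+\sum_i\sum_{j<J}V^i_{\pi_{ij}(t),j}+O(1).
\end{equation}
The poles of $Z$ absorb the corner terms in Lemma \ref{level}(a). There is therefore a constant $A_0$ such that, for large $t$ and $|t'-t|\leq(\log t)^4$,
\begin{equation}\label{crude}
v_{t'}\leq A_0J\qquad\mbox{on}~\mathbb{S}^2.
\end{equation}

Let $\Gamma_\delta$ be the $\delta$-neighborhood of $\bigcup_i\partial D_i$. For the same $t'$ we have $|J(t')-J|\leq1$, and $\pi_{ij}(t')=\pi_{ij}(t)$ when $j\geq J_i(t)$. Changing a pattern changes the bound in Lemma \ref{level}(b) by at most $C_b(W^*+\mathbf 1_D)$. So for each fixed $\delta$, \eqref{vt} gives
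\begin{equation}\label{fine}
v_{t'}\leq\Theta_t+o(J)\qquad\mbox{outside}~\Gamma_\delta,
\end{equation}
where
$$\Theta_t=JZ+\sum_i\Big[\sum_{j<J}W^i_{\pi_{ij}(t)}+\mathbf 1_{D_i}\big(H_i(t)+C_bh^{1/3}J\big)+C_bJ_i(t)\big(W^{*,i}+\mathbf 1_{D_i}\big)\Big].$$
By \eqref{W} and Lemma \ref{clocks},
$$\int\Theta_t\,d\sigma\leq J\Big(\frac14\log b+C+C_bh^{1/3}\Big)+C_bh\log t\leq J\Big(\frac14\log b+C+1\Big),$$
provided $h$ was chosen small enough in terms of $b$.

We also have $|\Theta_t|\leq JF$ for an integrable function $F$ independent of $t$ and $\delta$. Choose $\delta$ with $\int_{\Gamma_{2\delta}}(F+A_0)\,d\sigma\leq1$. Take a Lipschitz function $0\leq\chi\leq1$ that vanishes on $\Gamma_\delta$ and equals 1 outside $\Gamma_{2\delta}$. Given $n$, let $t=\lfloor n/2\rfloor$ and
$$\Phi_n=\chi\Theta_t+(1-\chi)A_0J+J.$$
Outside $\Gamma_\delta$, the functions $Z$, $\mathbf 1_{D_i}$, $W^{*,i}$ and $W^i_\pi$ are bounded and Lipschitz, uniformly in $\pi$. So $\Phi_n$ has Lipschitz constant $O(\log n)$. Since $J=\log n/\log b+O(1)$, for large $n$ we have
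$$\int\Phi_n\,d\sigma\leq\Big(\frac14+\frac C{\log b}\Big)\log n.$$
Finally, let $|k-n|\leq(\log n)^3$. The first $k$ points are those present after some time $t'$ with $|t'-t|\leq(\log t)^4$, together with $O(1)$ more. As $K$ is bounded above, $u_k\leq v_{t'}+O(1)$. By \eqref{crude} and \eqref{fine}, $u_k\leq\Phi_n$ for large $n$.

Thus (R3) holds with $\alpha=1/4+C/\log b$, where $C$ is absolute. Taking $b$ large and applying Lemma \ref{rearr} proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{surf}}
\begin{proof}
Embed $X$ isometrically in a Euclidean space by Nash's theorem, and rescale so that $|x-y|\leq2$ on $X$. Rescaling does not change $K$. Multiply the Laplacian by a constant so that $\Delta K(\cdot,y)=\delta_y-\sigma$. All constants may now depend on $X$.

The function $K$ is smooth off the diagonal. Near the diagonal, in isothermal coordinates $z,z'$ for $x,y$, it equals $\log|z-z'|$ plus a smooth function. Moreover $|x-y|^2$ is a quadratic form in $z-z'$ whose matrix is smooth in $(z,z')$ and is a positive scalar when $z=z'$. Hence $\log(|x-y|/|z-z'|)$ has bounded gradient. It follows that
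$$K(x,y)-\log|x-y|~\mbox{is Lipschitz},\qquad|D^kK(x,y)|\leq C|x-y|^{-k}\quad(k=1,2,3).$$

In the proof of Theorem \ref{lower}, the obstacle theorem applies on $X$, and we truncate $u_n$ below $-a\max K-1$. Since $\Delta F\leq C$, the right-hand side of \eqref{self} becomes $\frac12\log(Cd_n)$. This costs a factor $c_X^N$.

In the proof of Theorem \ref{upper}, replace the faces of the cube by the quadrilaterals obtained by cutting each triangle of a smooth triangulation into three. The factor $1/6$ in $a_i$ becomes the area of the corresponding quadrilateral. The Lipschitz part of $K$ adds to $f_x$ a function with gradient $O(h)$. This is absorbed by the $O(h)$ terms in the proof of \eqref{edge} and of Lemma \ref{level}(b), while \eqref{far} follows from the derivative bounds above. The remaining steps are unchanged.
\end{proof}

\end{document}
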